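\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ii}{{\mathrm i}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\hfill$\square$\par\bigskip}

\title{\bf Characterization of the alphabets of circulant Hadamard matrices of squarefree order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine over which roots of unity a circulant Hadamard matrix of
squarefree order exists. Write $\CH(n,k)$ for a circulant matrix $H$
of order $n$ whose entries are $k$-th roots of unity and which
satisfies $HH^*=nI$. Kumar, Scholtz and Welch ({\it J. Combin. Theory
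Ser. A} 40 (1985), 90--107) constructed a $\CH(n,n)$, that is, a
generalized bent function $\Z_n\to\Z_n$, for every $n\not\equiv2\pmod
4$, and left the remaining case open. We prove that a prime which
divides $n$ exactly once must divide $k$, and that $4\mid k$ if this
prime is $2$. Hence there is no generalized bent function
$\Z_n\to\Z_n$ with $n\equiv2\pmod4$. It also follows that, for
squarefree $n$, a $\CH(n,k)$ exists if and only if $n\mid k$ for odd
$n$ and $2n\mid k$ for even $n$. This proves Mow's conjecture on the
alphabet size for all squarefree lengths. In addition, we list and
count all such matrices of order $pq$, prove Turyn's conjecture on
$\CH(n,4)$ for $8\nmid n$, and prove its analogue on $\CH(n,3)$ for
$27\nmid n$.
\end{abstract}

\begin{description}
\item[] {\it AMS Subj. Class.}: 05B20, 11R18, 94A55
\item[] {\it Keywords:} Circulant matrices; Butson Hadamard matrices;
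Perfect sequences; Generalized bent functions; Valuations of eigenvalues.
\end{description}

\section{Introduction}

Radar and synchronization systems need periodic signals of constant
amplitude that are orthogonal to their own shifts. In practice only
finitely many phases are available. One therefore looks for a sequence
$(h_x)_{x\in\Z_n}$ of $k$-th roots of unity such that
$$
\sum_{x\in\Z_n}h_{x+s}\overline{h_x}=0\qquad\mbox{for all } s\ne0 .
$$
Such a sequence is called {\it perfect}, and $k$ is the size of its
{\it alphabet}. Equivalently, the circulant matrix $H$ with first row
$(h_0,\ldots,h_{n-1})$ satisfies $HH^*=nI$. We call both the matrix
and the sequence a $\CH(n,k)$. Three long-standing questions concern
the pairs $(n,k)$ for which it exists.

The first goes back to Kumar, Scholtz and Welch \cite{ksw}. A function
$F:\Z_n^t\to\Z_n$ is {\it generalized bent} if the Fourier transform
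of $\exp(2\pi\ii F/n)$ has constant modulus. For $t=1$ this is the
same as a $\CH(n,n)$. The constructions of \cite{ksw} cover all
parameters except odd $t$ with $n\equiv2\pmod4$. In that case
nonexistence was proved in \cite{ksw} when $-1$ is a power of $2$
modulo $n/2$. Pei \cite{pei} excluded $t=1$, $n=14$, and further
families were excluded by Jiang and Deng \cite{jd}, among others.
Leung and Schmidt \cite{ls} excluded $t=1$, $n=2p^a$ for all odd
primes $p$. All the results known to us need an assumption on the
prime factors of $n$.

The second question is the least possible alphabet. Mow \cite{mow}
conjectured that for $n=sm^2$, with $s$ squarefree, its size is $2sm$
if $s$ is even and $m$ is odd, and $sm$ otherwise. Do Duc and Schmidt
\cite{ds} settled the case where $n$ is a prime power. Other necessary
conditions are given in \cite{doduc,hs,mang}, and a recent result for
a restricted class of sequences is in \cite{blake}.

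The third question concerns small alphabets. The classical conjecture
that a $\CH(n,2)$ has order $1$ or $4$ is proved in a recent preprint
of OpenAI \cite{openai}. Turyn's conjecture \cite{turyn} states that a
$\CH(n,4)$ has order at most $16$. Arasu, de Launey and Ma \cite{adm}
left eleven orders up to $1000$ undecided. For $\CH(n,3)$ the expected
orders are $1$, $3$ and $9$, and partial results are due to Ma and Ng
\cite{mang}.

Our approach resembles one used for a different problem on circulants. Ba\v
si\'c \cite{basic} characterized the circulant graphs with perfect
state transfer through the $2$-adic valuations of differences of
eigenvalues. He separates the $2$-part of $\Z_n$ from its odd part,
pairs the contributions of orders $d$ and $2d$, and then compares the
parity of a sum with the parities of its terms. We study valuations
of the eigenvalues of a $\CH(n,k)$, which are cyclotomic integers,
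at every prime dividing $n$. Fourier coefficients at points that
differ by an involution were also compared in \cite{jd}, under
additional arithmetic assumptions. In Sections \ref{sec:spectrum} and
\ref{sec:small} we need one more device: an alternating product of
eigenvalues is shown to be a root of unity and is then tested against
a congruence. To the best of our recollection this device comes from
the treatment of the real case in \cite{openai}, and we claim no
credit for it. We prove the version that we use.

The paper first shows that a prime dividing $n$ exactly once divides
$k$, and that $4\mid k$ if $n\equiv2\pmod4$ (Theorem \ref{thm:once}).
This settles the question of Kumar, Scholtz and Welch in one variable
(Theorem \ref{thm:bent}) and Mow's conjecture for squarefree lengths
(Theorem \ref{thm:main}). We then derive a multiplicative relation
between the eigenvalues of any $\CH(n,k)$, and use it to find all such
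matrices of order $pq$ (Theorem \ref{thm:pq}). Finally, we prove
Turyn's conjecture for $8\nmid n$ and its ternary analogue for
$27\nmid n$ (Theorem \ref{thm:small}). We do not prove these two
conjectures in full. The orders that remain are described and counted
in the last section.

\section{Circulant Hadamard matrices}

Let $\omega_n=\exp(2\pi\ii/n)$ and let $U_n$ be the group of $n$-th
roots of unity. As usual, $\varphi$ and $\mu$ are the functions of
Euler and M\"obius. For a sequence $(h_x)_{x\in\Z_n}$ in $U_k$ put
$$
\lambda(z)=\sum_{x=0}^{n-1}h_xz^x .
$$
The eigenvalues of the corresponding circulant matrix are the numbers
$\lambda(z)$, $z\in U_n$. Thus the sequence is a $\CH(n,k)$ if and
only if
\begin{equation}\label{eq:flat}
\lambda(z)\overline{\lambda(z)}=n\qquad\mbox{for all } z\in U_n .
\end{equation}

Given a prime $p$, we always write $n=Nm$, where $N=p^a$ and $p\nmid
m$. For $\theta\in U_m$ and $0\le s<N$ define
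$$
A_s(\theta)=\sum_{\substack{0\le x<n\\ x\equiv s\ (\mathrm{mod}\ N)}}h_x\theta^x,\qquad
f_\theta(z)=\sum_{s=0}^{N-1}A_s(\theta)z^s,\qquad
g_\theta(z)=\sum_{s=0}^{N-1}\overline{A_s(\theta)}z^{N-s}.
$$

\begin{prop}\label{prop:basic}
In a $\CH(n,k)$ we have $f_\theta(z)=\lambda(\theta z)$ for $z\in
U_N$, and
\begin{eqnarray}
f_\theta\, g_\theta&\equiv&n\pmod{z^N-1},\label{eq:fg}\\
\sum_{\theta\in U_m}A_s(\theta)\overline{A_s(\theta)}&=&m^2,\label{eq:parseval}\\
\sum_{z\in U_n}\lambda(wz)\overline{\lambda(z)}&=&0\qquad (w\in U_n,\ w\ne1).\label{eq:dual}
\end{eqnarray}
\end{prop}
\begin{proof}
For $z\in U_N$ the definitions give $f_\theta(z)=\lambda(\theta z)$
and $g_\theta(z)=\overline{\lambda(\theta z)}$, so (\ref{eq:fg})
follows from (\ref{eq:flat}). The $m$ indices $x$ in $A_s(\theta)$ are
distinct modulo $m$. By orthogonality of characters, the sum in
(\ref{eq:parseval}) equals $m\sum_{x\equiv s}|h_x|^2=m^2$. In the same
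way, the sum in (\ref{eq:dual}) equals $n\sum_x|h_x|^2w^x=0$.
\end{proof}

Put $n^*=n$ for odd $n$ and $n^*=2n$ for even $n$. The following
examples are classical \cite{chu}.

\begin{prop}\label{prop:chirp}
Let $n^*\mid k$, $c\in U_k$ and $b_1,b_2\in\Z$ with $\gcd(b_2,n)=1$.
Then
\begin{equation}\label{eq:chirp}
h_x=c\,\omega_{n^*}^{b_2x^2}\omega_n^{b_1x}
\end{equation}
is a $\CH(n,k)$.
\end{prop}
\begin{proof}
The sequence has period $n$. As a function of $x$, the product
$h_{x+s}\overline{h_x}$ is a constant times
$(\omega_{n^*}^{2b_2})^{sx}$, and $\omega_{n^*}^{2b_2}$ has order $n$.
\end{proof}

\section{Valuations and known results}

By a {\it valuation over $p$} we mean a valuation $v$ of the field of
algebraic numbers with $v(p)=1$. We write $\alpha\equiv_v\beta$ if
$v(\alpha-\beta)>0$. An algebraic number is an algebraic integer if
and only if all its valuations, over all primes, are nonnegative. We
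need the following standard facts on cyclotomic fields.

\begin{prop}\label{prop:val} {\bf \cite[Chapters 1 and 2]{washington}}
Let $v$ be a valuation over $p$.
\begin{itemize}
\item[{\bf 1.}] Let $\zeta\ne1$ be a root of unity. Then
$v(\zeta-1)=1/\varphi(p^s)$ if $\zeta$ has order $p^s$, and
$v(\zeta-1)=0$ if its order is not a power of $p$.
\item[{\bf 2.}] If $p^s$ is the largest power of $p$ dividing $L$,
then the nonzero elements of $\Q(\omega_L)$ have valuations in
$\frac1{\varphi(p^s)}\Z$.
\item[{\bf 3.}] If $\alpha\in\Q(\omega_{p^s})$, then
$v(\overline\alpha)=v(\alpha)$. If also $v(\alpha)\ge0$, then
$\alpha\equiv_v\overline\alpha\equiv_v c$ for some $c\in\Z$.
\item[{\bf 4.}] (Kronecker) An algebraic integer $\alpha$ of a
cyclotomic field with $\alpha\overline\alpha=1$ is a root of unity.
\end{itemize}
\end{prop}

We also quote three earlier theorems.

\begin{thm}\label{thm:ksw} {\bf \cite{ksw}}
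A $\CH(n,n)$ exists whenever $n\not\equiv2\pmod4$.
\end{thm}

\begin{thm}\label{thm:planar} {\bf \cite{gluck,hiramine,rs}}
Let $p$ be an odd prime and $F:\Z_p\to\Z_p$. If $x\mapsto F(x+s)-F(x)$
is a permutation for every $s\ne0$, then $F$ is a polynomial of degree
two.
\end{thm}

\begin{thm}\label{thm:adm} {\bf \cite{adm}}
If a $\CH(n,4)$ exists and $16<n\le1000$, then $n$ is one of
$$
260,\ 340,\ 442,\ 468,\ 520,\ 580,\ 680,\ 754,\ 820,\ 884,\ 890 .
$$
\end{thm}

\section{Circulant Hadamard matrices over a given alphabet}

\subsection{Squarefree orders and generalized bent functions}

In this subsection $p$ divides $n$ exactly once, so that $N=p$. We
show that, for an unsuitable alphabet, every term of the sum
(\ref{eq:parseval}) is divisible by $p$.

\begin{lem}\label{lem:even}
Consider a $\CH(n,k)$ with $n=pm$ and $p\nmid m$. Suppose that $p\nmid
k$, or that $p=2$ and $4\nmid k$. Then
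$$
v\bigl(A_s(\theta)\overline{A_s(\theta)}\bigr)\ge1
$$
for every valuation $v$ over $p$, every $\theta\in U_m$ and every $s$.
\end{lem}
\begin{proof}
Let $\OO$ be the ring of elements of $\Q(\omega_k,\omega_m)$ with
$v\ge0$. It contains the coefficients of $f_\theta$ and $g_\theta$. By
the assumption on $k$ and Proposition \ref{prop:val} (part 2), its
nonzero elements have integer valuations. From (\ref{eq:fg}) we get
$$
v(f_\theta(1))+v(g_\theta(1))=v(n)=1 ,
$$
so one of the two valuations is zero.

Suppose that $v(f_\theta(1))=0$. Every $z\in U_p$ satisfies
$z\equiv_v1$, and hence $v(f_\theta(z))=0$. Multiplication by
$f_\theta$ on the free $\OO$-module $\OO[z]/(z^p-1)$ has determinant
$\prod_{z\in U_p}f_\theta(z)$, which is a unit of $\OO$. Therefore
$f_\theta$ is invertible in $\OO[z]/(z^p-1)$, and
$g_\theta=nf_\theta^{-1}$ in this ring. Comparing coefficients gives
$v(\overline{A_s(\theta)})\ge1$ for all $s$.

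If $v(g_\theta(1))=0$, the same argument gives $v(A_s(\theta))\ge1$
for all $s$. In both cases the product has valuation at least $1$.
\end{proof}

Which of the two cases occurs may depend on $v$ and on $\theta$, but
the conclusion does not. This is why no information on the splitting
of $p$, or on class groups, is required.

\begin{thm}\label{thm:once}
If a $\CH(n,k)$ exists and the prime $p$ divides $n$ exactly once,
then $p\mid k$. If moreover $p=2$, then $4\mid k$.
\end{thm}
\begin{proof}
Otherwise Lemma \ref{lem:even} applies, and (\ref{eq:parseval}) gives
$v(m^2)\ge1$. This contradicts $p\nmid m$.
\end{proof}

For $p=2$ this is a parity argument on differences of eigenvalues, in
the manner of \cite{basic}. Indeed,
$\lambda(\theta)-\lambda(-\theta)=2A_1(\theta)$. If $4\nmid k$, each
number $|\lambda(\theta)-\lambda(-\theta)|^2$ is divisible by $8$,
whereas their sum over $\theta\in U_m$ is $4m^2$ with $m$ odd.

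The two main results now follow.

\begin{thm}\label{thm:bent}
A generalized bent function $\Z_n\to\Z_n$ exists if and only if
$n\not\equiv2\pmod4$.
\end{thm}
\begin{proof}
Necessity is Theorem \ref{thm:once} with $p=2$ and $k=n$. Sufficiency
is Theorem \ref{thm:ksw}.
\end{proof}

\begin{thm}\label{thm:main}
Let $n$ be squarefree. A $\CH(n,k)$ exists if and only if $n^*\mid k$.
\end{thm}
\begin{proof}
($\Rightarrow$:) Theorem \ref{thm:once} applies to every prime divisor
of $n$. So each odd one divides $k$, and $4\mid k$ if $n$ is even.

\noindent($\Leftarrow$:) This is Proposition \ref{prop:chirp}.
\end{proof}

\subsection{Spectrum of a $\CH(n,k)$ and the orders $pq$}\label{sec:spectrum}

We now allow any alphabet and any power of $p$ in $n$. The next lemma
says that the difference of two eigenvalues whose arguments differ by
a $p$-th root of unity has a larger valuation than the eigenvalues
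themselves.

\begin{lem}\label{lem:diff}
Consider a $\CH(n,k)$, a prime $p\mid n$ and a valuation $v$ over $p$.
For all $z\in U_n$ and $\xi\in U_p$,
$$
v\bigl(\lambda(\xi z)-\lambda(z)\bigr)>v\bigl(\lambda(z)\bigr).
$$
\end{lem}
\begin{proof}
By (\ref{eq:flat}) there is a polynomial $W$ such that
\begin{equation}\label{eq:W}
\lambda(X)\sum_{x=0}^{n-1}\overline{h_x}X^{n-x}=n+(X^n-1)W(X).
\end{equation}
Its coefficients are algebraic integers, since $X^n-1$ is monic. We
claim that every root $\alpha$ of $\lambda$ satisfies
$v(z-\alpha)<1/(p-1)$.

Suppose not, and put $\beta=\alpha/z$, so that $v(\beta-1)\ge1/(p-1)$.
Each factor of $\beta^p-1=\prod_{\zeta\in U_p}(\beta-\zeta)$ has
valuation at least $1/(p-1)$. Hence $v(\beta^p-1)\ge v(\beta-1)+1$.
Repeating this step $a$ times, we obtain
$$
v(\alpha^n-1)=v(\beta^n-1)\ge v(\beta^{p^a}-1)>a=v(n).
$$
But (\ref{eq:W}) gives $n=-(\alpha^n-1)W(\alpha)$, and
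$v(W(\alpha))\ge0$ because $v(\alpha)=0$. This contradiction proves
the claim.

Since $v(\xi-1)\ge1/(p-1)$, taking the product over the roots of
$\lambda$, with multiplicity, yields
$$
\frac{\lambda(\xi z)}{\lambda(z)}
=\prod_\alpha\left(1+\frac{(\xi-1)z}{z-\alpha}\right)\equiv_v1 .
$$
\end{proof}

\begin{thm}\label{thm:product}
Consider a $\CH(n,k)$ with $n>1$, and let $z\in U_n$. Choose $\xi_p\in
U_p$ for each prime $p\mid n$, and put $\xi_d=\prod_{p\mid d}\xi_p$
for $d\mid n$. Then
$$
\Delta=\prod_{d\mid n}\lambda(\xi_dz)^{\mu(d)}
$$
is a root of unity, and its order is a power of $p$ for every prime
$p\mid n$. In particular, $\Delta=1$ if $n$ is not a prime power.
\end{thm}
\begin{proof}
Let $v$ be a valuation over a prime $p$. If $p\nmid n$, all
eigenvalues have valuation zero by (\ref{eq:flat}), so $v(\Delta)=0$.
If $p\mid n$, we pair each squarefree $d$ not divisible by $p$ with
$pd$. Lemma \ref{lem:diff} gives
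$$
\Delta=\prod_{d\mid n,\ p\nmid d}
\left(\frac{\lambda(\xi_dz)}{\lambda(\xi_p\xi_dz)}\right)^{\mu(d)}\equiv_v1 .
$$
Hence $\Delta$ is an algebraic integer. Also
$\Delta\overline\Delta=1$, because $\sum_{d\mid n}\mu(d)=0$. Parts 4
and 1 of Proposition \ref{prop:val} finish the proof.
\end{proof}

As a first application we show that Proposition \ref{prop:chirp} gives
all the matrices of order $pq$, however large the alphabet is. The
case $n=k=p$ of the next theorem is known \cite{hs}.

\begin{thm}\label{thm:pq}
Let $n$ be a prime or a product of two distinct primes. Then every
$\CH(n,k)$ has the form (\ref{eq:chirp}).
\end{thm}
\begin{proof}

\noindent{\bf Case 1.} $n=2$. Here
$h_0\overline{h_1}+h_1\overline{h_0}=0$, so $h_x=h_0\omega_4^{\pm
x^2}$.

\smallskip

\noindent{\bf Case 2.} $n=p$ is an odd prime. By Theorem
\ref{thm:product}, the numbers
$\varepsilon_j=\lambda(\omega_p^j)/\lambda(1)$ lie in $U_{p^t}$ for
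some $t\ge1$. By (\ref{eq:dual}),
$\sum_{j\in\Z_p}\varepsilon_{j+s}/\varepsilon_j=0$ for $s\ne0$.

The minimal polynomial of $\omega_{p^t}$ is
$\sum_{i=0}^{p-1}X^{ip^{t-1}}$. Hence, in a vanishing sum of elements
of $U_{p^t}$, the multiplicities are constant on the cosets of $U_p$.
So, for fixed $s\neq0$, the $p$ quotients
$\varepsilon_{j+s}/\varepsilon_j$ form one coset $\gamma U_p$. Their
product is $1$, while the product of the elements of the coset is
$\gamma^p$. Thus the coset is $U_p$ itself.

It follows that $\varepsilon_j=\omega_p^{F(j)}$, where $F(0)=0$ and
$F$ satisfies the assumption of Theorem \ref{thm:planar}. Write
$F(j)=\alpha j^2+\beta j$ with $\alpha\ne0$. Fourier inversion and
completing the square in $\Z_p$ give
$$
h_x=\frac{\lambda(1)}p\sum_{j\in\Z_p}\omega_p^{\alpha j^2+(\beta-x)j}
=c\,\omega_p^{-(\beta-x)^2/(4\alpha)}
$$
for a constant $c$. This has the required form.

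\smallskip

\noindent{\bf Case 3.} $n=pq$. Theorem \ref{thm:product} with $z=1$
says that $\lambda(1)\lambda(\xi\eta)=\lambda(\xi)\lambda(\eta)$ for
$\xi\in U_p$ and $\eta\in U_q$. Hence
$$
h_x=\frac1{n\lambda(1)}\Bigl(\sum_{\xi\in U_p}\lambda(\xi)\xi^{-x}\Bigr)
\Bigl(\sum_{\eta\in U_q}\lambda(\eta)\eta^{-x}\Bigr)=h_0h'_xh''_x ,
$$
where $h'$ has period $p$, $h''$ has period $q$, and $h'_0=h''_0=1$.
Taking $x$ divisible by $q$ shows that $h'$ has values in $U_k$. Its
eigenvalues are proportional to the numbers $\lambda(\xi)$, so they
have a common modulus, which is $\sqrt p$ by Parseval's identity. Thus
$h'$ is a $\CH(p,k)$, and likewise $h''$ is a $\CH(q,k)$.

By Cases 1 and 2, both have the form (\ref{eq:chirp}). The product of
a primitive $p^*$-th and a primitive $q^*$-th root of unity is a
primitive $n^*$-th root of unity, so $h$ has this form as well.
\end{proof}

\subsection{Alphabets of size three and four}\label{sec:small}

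Throughout this subsection $(k,p)$ is $(4,2)$ or $(3,3)$, and we
consider a $\CH(n,k)$ with $n=Nm$, $N=p^a$ and $p\nmid m$. Fix a
valuation $v$ over $p$, and let $\OO$ be the ring of elements of
$\Q(\omega_k,\omega_m)$ with $v\ge0$. Put $\pi=1-\omega_k$. By
Proposition \ref{prop:val}, $v(\pi)=1/2$ and $\pi$ generates the
maximal ideal of $\OO$. Every $h_x$ and every $\overline{h_x}$ is
congruent to $1$ modulo $\pi$, and therefore
\begin{equation}\label{eq:modpi}
A_s(\theta)\equiv\overline{A_s(\theta)}\equiv
\left\{\begin{array}{ll} m,&\theta=1\\ 0,&\theta\ne1\end{array}\right.
\pmod\pi .
\end{equation}
So $\theta=1$ is the only exceptional term. We shall attach an
additive invariant to the factors in Theorem \ref{thm:product} and
show that this term cannot be cancelled by the others.

Assume that $a\ge1$ and put $\xi=\omega_p$. For a function $F$ from
$U_N$ to the nonzero algebraic numbers define
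$$
\sigma_F(z)=\frac{F(\xi z)-F(z)}{(\xi-1)F(z)} .
$$
We say that $F$ has {\it constant slope} $\kappa$ if $v(\kappa)\ge0$
and $\sigma_F(z)\equiv_v\kappa$ for all $z\in U_N$. Constant functions
have slope $0$, and $F(z)=z$ has slope $1$. From
$$
\sigma_{FG}=\sigma_F+\sigma_G+(\xi-1)\sigma_F\sigma_G,\qquad
\sigma_{1/F}=\frac{-\sigma_F}{1+(\xi-1)\sigma_F}
$$
we see that the functions of constant slope form a group under
multiplication, and that slopes add.

\begin{lem}\label{lem:slope}
If $a\in\{1,2\}$ and $\theta\ne1$, then $f_\theta$ has constant slope.
\end{lem}
\begin{proof}
By (\ref{eq:modpi}) we can write $f_\theta=\pi u_1$ and $g_\theta=\pi
u_2$ with $u_1,u_2\in\OO[z]$. Then $u_1u_2\equiv n/\pi^2\pmod{z^N-1}$.
It is therefore enough to prove that one of $u_1,u_2$ has constant
slope. Note that $v(u_1(1))+v(u_2(1))=a-1$.

For $P\in\OO[z]$ and $z\in U_N$, the congruences
$z\equiv_v\xi\equiv_v1$ give
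\begin{equation}\label{eq:der}
\frac{P(\xi z)-P(z)}{\xi-1}\equiv_vP'(1),\qquad P(z)\equiv_vP(1).
\end{equation}
So, if $v(u_i(1))=0$, then $u_i$ has constant slope $u_i'(1)/u_i(1)$.

The only other possibility is $a=2$ and $v(u_1(1))=v(u_2(1))=1/2$.
Modulo $\pi$, the product $u_1u_2$ is then divisible by
$z^N-1\equiv(z-1)^N$. One of the factors, say $u_1$, is thus divisible
modulo $\pi$ by $(z-1)^t$, where $t=2$ for $N=4$ and $t=5$ for $N=9$.
Hence
$$
u_1/\pi=P+RQ,\qquad R(z)=(z-1)^t/\pi,
$$
with $P,Q\in\OO[z]$ and $v(P(1))=0$. We claim that, for $z\in U_N$,
\begin{equation}\label{eq:R}
R(z)\equiv_v0,\qquad \frac{R(\xi z)-R(z)}{\xi-1}\equiv_v0 .
\end{equation}
If $N=4$, then $v(z-1)\ge1/2$, so $v(R(z))\ge1/2$, and the quotient
equals $-2z/\pi$. If $N=9$, then $v(z-1)\ge1/6$, so $v(R(z))\ge1/3$.
In this case the quotient equals $\pi^{-1}z\sum_{i=0}^4(\xi
z-1)^i(z-1)^{4-i}$, which has valuation at least $4/6-1/2>0$.

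By (\ref{eq:der}) and (\ref{eq:R}), both $RQ$ and its difference
quotient have positive valuation on $U_N$. So $u_1$ has constant slope
$P'(1)/P(1)$.
\end{proof}

\begin{lem}\label{lem:noslope}
If $a\in\{1,2\}$, then $f_1$ does not have constant slope.
\end{lem}
\begin{proof}
Suppose that it has constant slope $\kappa$. Since
$\sigma_{f_1}(1)\in\Q(\omega_k)$, Proposition \ref{prop:val} (part 3)
allows us to take $\kappa\in\Z$. On $U_N$ write
$$
f(z)=z^{-\kappa}f_1(z)=\sum_{s=0}^{N-1}y_sz^s .
$$
This function has slope $0$. Its coefficients are the numbers $A_s(1)$
in a shifted order, so $y_s\in\Z[\omega_k]$ and $v(y_s)=0$ by
(\ref{eq:modpi}). From $f(z)\overline{f(z)}=n$ and Proposition
\ref{prop:val} (part 3) we get $v(f(z))=a/2$. Therefore
\begin{equation}\label{eq:small}
v\bigl(f(\xi^iz)-f(z)\bigr)>v(\xi-1)+a/2\qquad(z\in U_N,\ 0\le i<p).
\end{equation}

Write $f(z)=\sum_{s=0}^{p-1}z^sY_s(z^p)$ with $\deg Y_s<N/p$. For
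$1\le s<p$ we have
$$
pz^sY_s(z^p)=\sum_{i=0}^{p-1}\xi^{-is}\bigl(f(\xi^iz)-f(z)\bigr).
$$
Together with (\ref{eq:small}) this gives
\begin{equation}\label{eq:Y}
v(Y_s(w))>v(\xi-1)+a/2-1\qquad(w\in U_{N/p},\ 1\le s<p).
\end{equation}
Moreover,
\begin{equation}\label{eq:y1}
p^{a-1}y_1=\sum_{w\in U_{N/p}}Y_1(w).
\end{equation}
Hence $0=v(y_1)>v(\xi-1)-a/2$. As $v(\xi-1)=1/(p-1)$, this is a
contradiction for $N\in\{2,3,4\}$.

\smallskip

It remains to treat $N=9$. Fix $w\in U_3$. The numbers $Y_s(w)$ lie in
$\Z[\omega_3]$, where valuations are multiples of $1/2$. So
(\ref{eq:Y}) gives $v(Y_s(w))\ge1$ for $s=1,2$. The same holds for
$s=0$, because $v(f(z))=1$. Put $c_s=Y_s(w)/3$. For each of the three
roots of $z^3=w$ we have
$$
f(z)/3=c_0+c_1z+c_2z^2,\qquad |c_0+c_1z+c_2z^2|^2=m .
$$
The first equality shows that $c_0+c_1+c_2\not\equiv_v0$. Since $f$
has slope $0$, it also shows that $c_1+2c_2\equiv_v0$, that is,
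$c_1\equiv_vc_2$.

Expand the second equality using $\overline z=z^{-1}$ and $z^3=w$. We
obtain a polynomial in $z$ of degree at most two that has three roots.
Its coefficient of $z$ must vanish:
$$
c_1\overline{c_0}+c_2\overline{c_1}+w^{-1}c_0\overline{c_2}=0 .
$$
Now $\overline{c_s}\equiv_vc_s$, $w\equiv_v1$ and $3\equiv_v0$, so
$$
0\equiv_vc_1(2c_0+c_1)\equiv_v-c_1(c_0+c_1+c_2).
$$
Thus $c_1\equiv_v0$, which means that $v(Y_1(w))>1$. This holds for
every $w\in U_3$, and (\ref{eq:y1}) gives $v(y_1)>0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:small}
The following statements hold.
\begin{itemize}
\item[{\bf i)}] If $8\nmid n$, a $\CH(n,4)$ exists if and only if
$n\in\{1,2,4\}$.
\item[{\bf ii)}] If $27\nmid n$, a $\CH(n,3)$ exists if and only if
$n\in\{1,3,9\}$.
\end{itemize}
\end{thm}
\begin{proof}
($\Rightarrow$:) We have $a\le2$ and must show that $m=1$. Suppose
that $m>1$. If $a=0$, take $\theta\ne1$. Then (\ref{eq:fg}) and
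(\ref{eq:modpi}) give $v(n)\ge1$, which is false. So $a\in\{1,2\}$,
and $n$ is not a prime power.

Apply Theorem \ref{thm:product} with $z\in U_N$ and with
$\xi_q=\omega_q$ for every prime $q\mid n$. It shows that the function
$$
F(z)=\prod_{d\mid m}f_{\xi_d}(z)^{\mu(d)}
$$
satisfies $F(\xi z)=F(z)$, so $F$ has constant slope. For $d>1$ we
have $\xi_d\ne1$, and $f_{\xi_d}$ has constant slope by Lemma
\ref{lem:slope}. Hence the one remaining factor $f_1$ has constant
slope too. This contradicts Lemma \ref{lem:noslope}.

\smallskip

\noindent($\Leftarrow$:) The orders $1$, $2$ and $3$ are covered by
Proposition \ref{prop:chirp}. For $n=p^2$ take Frank's sequence
$h_{px+y}=\omega_p^{xy}$, $0\le x,y<p$. Summing over $x$ first shows
that each of its eigenvalues is $p$ times a root of unity.
\end{proof}

An integer is {\it powerful} if no prime divides it exactly once.

\begin{cor}\label{cor:turyn}
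If a $\CH(n,4)$ exists with $n>16$, then $n$ is a powerful multiple of
$8$ and $n>1000$. If a $\CH(n,3)$ exists with $n>9$, then $n$ is a
powerful multiple of $27$.
\end{cor}
\begin{proof}
Combine Theorems \ref{thm:once} and \ref{thm:small}. None of the
eleven numbers in Theorem \ref{thm:adm} is powerful, since each is
divisible exactly once by $5$ or by $13$.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:main} decides the existence of a $\CH(n,k)$ for every
squarefree $n$ and every $k$. Theorem \ref{thm:bent} decides the
existence of generalized bent functions in one variable. It contains
the one-variable nonexistence results of \cite{jd,ksw,ls,pei}.

Our results also give two counts. Let $n$ be a prime or a product of
two distinct primes, and let $n^*\mid k$. Every sequence
(\ref{eq:chirp}) is obtained exactly once with $c\in U_k$, $0\le
b_1<n$ and $0<b_2<n$. Indeed, $h_0$ determines $c$, the quotient
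$h_0h_2/h_1^2$ determines $b_2$ modulo $n$, and replacing $b_2$ by
$b_2+n$ only changes the linear factor. By Theorem \ref{thm:pq}, the
number of matrices $\CH(n,k)$ is therefore
$$
k\,n\,\varphi(n).
$$
Next, fix $k$. By Theorem \ref{thm:once}, the order of a $\CH(n,k)$ is
a divisor of $k$ times a powerful number. Powerful numbers have the
form $r^2s^3$, so at most $\sqrt X\sum_{s\ge1}s^{-3/2}<3\sqrt X$ of
them do not exceed $X$. Hence fewer than $3\tau(k)\sqrt X$ orders
$n\le X$ can occur, where $\tau(k)$ counts the divisors of $k$.

\bigskip

Some questions are not answered here. We make no claim about
generalized bent functions in three or more variables, and we do not
know whether Theorem \ref{thm:pq} holds for all squarefree orders. For
$k=3$ and $k=4$ our arguments do not exclude the orders allowed by
Corollary \ref{cor:turyn}. The proof of Lemma \ref{lem:slope} breaks
down already for $N=8$. The polynomial $u(z)=1+z^4+z(1-z^4)$ satisfies
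$u(z)u(z^{-1})=4$ on $U_8$, but $u(-z)/u(z)=z^4$ there, so its slope
is not constant. These orders seem to require a further invariant.

\end{document}
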